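\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vech}{vech}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal Estimation of a Multiplicative Correlation Structure\\ with Unknown Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study an $n\times n$ correlation matrix that is a Kronecker product of many small sub-matrices, given $T$ observations with unrestricted means and variances. Hafner, Linton and Tang obtained the rate $\sqrt{n/T}$, conjectured the rate $\sqrt{\log n/T}$, and proved central limit theorems (CLT) that require $n^4/T\to0$. We show that for normal data the minimax rate is $\sqrt{\log n/(nT)}$ as soon as $T$ exceeds a constant. No relation between $n$ and $T$ is needed, and the eigenvalues of the correlation matrix may tend to zero and infinity. The rate is attained by a marginal likelihood estimator, which is efficient in Euclidean norm whenever $T\to\infty$ and obeys a CLT once $T$ is slightly larger than $\sqrt{\log n}$. With bounded eigenvalues, a one-step estimator gives an efficient CLT for each parameter whenever $T\to\infty$. For dependent, non-normal data we beat the conjectured rate at every $n$. The conjecture is false for the original minimum distance estimator.

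\medskip
\noindent\textbf{Keywords:} Correlation matrix; Kronecker product; incidental parameters; marginal likelihood; minimax rate.

\noindent\textbf{JEL classification:} C13; C55.
\end{abstract}

\section{Introduction}

Portfolio choice, panel regression and the analysis of multiway arrays all call for an estimate of an $n\times n$ covariance matrix, often with $n$ comparable to the sample size $T$ or much larger. Hafner, Linton and Tang \cite{HLT} (HLT hereafter) proposed to leave the $n$ variances free and to model the correlation matrix as
\begin{equation}\label{model}
\Theta=\Theta_1\otimes\cdots\otimes\Theta_v ,
\end{equation}
where the sub-matrices have bounded dimensions. There are then only $O(\log n)$ correlation parameters. Their main theorem gives the rate $\sqrt{n/T}$, up to conditioning factors, for a minimum distance (MD) estimator when $n/T\to0$. Their CLTs need $n^4/T\to0$, and their efficient estimator needs normal data with known variances. They conjectured that the right rate for the MD estimator is $\sqrt{\log n/T}$.

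We show that for normal data the optimal rate is $\sqrt{\log n/(nT)}$, for every $T$ above a constant. Thus a large dimension helps, even though each new coordinate brings an unknown mean and variance. The restriction on $T$ cannot be dropped altogether, since we prove that the rate is unattainable at $T=2$. As $T\to\infty$, however slowly, our estimator is equivalent in Euclidean norm to an infeasible one that attains the Cram\'er--Rao bound.

Two difficulties have to be overcome together. First, the variances are incidental parameters. Replacing them by sample variances creates a bias of order $1/T$, which exceeds the standard error $(nT)^{-1/2}$ once $n>T$. Second, $\Theta$ is typically very badly conditioned. If all sub-matrices are $2\times2$ with correlation $1/2$, its eigenvalues range from $1/n$ to about $n^{0.58}$. An efficient estimator must use $\Theta^{-1}$, which magnifies errors in the variances by a power of $n$. We remove the variances by invariance and prove that only a fraction $O(\log^2T/T)$ of the information is lost, whatever the condition number of $\Theta$. The proof combines a trace inequality for invariant subspaces with a bound on the volume of an algebraic variety.

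The assumptions of HLT bound the eigenvalues of $\Theta$, which removes the second difficulty. In that case we give explicit estimators that are rate optimal for every $T\ge2$ and asymptotically efficient whenever $T\to\infty$. We also treat their dependent, non-normal setting. There the MD estimator has rate $\sqrt{\log n/T}+n/T$, up to the same conditioning factors, and the second term is real up to a logarithm. A simple average of sample correlations has rate $T^{-1/2}+\sqrt{\log n}/T$ for every $n$.

\subsection{Literature Review}

Most work since HLT concerns Kronecker \emph{covariance} matrices, in which the variances also factorise and so are not incidental. Linton and Tang \cite{LT} used partial traces to obtain the relative Frobenius rate $\{\log^3n/(n^{2-\beta}T)\}^{1/2}+\log^2n/T$ when $\|\Sigma\|_F^2=O(n^\beta)$. Franks, Oliveira, Ramachandran and Walter \cite{FORW} proved nearly optimal bounds for the normal maximum likelihood estimator, and He and Cheng \cite{HC} sharpened their sample size threshold. These two papers allow large and ill-conditioned sub-matrices, which we do not. For sub-matrices of bounded size their error is essentially $\sqrt{\log n/(nT)}$, and we show that this rate survives $n$ unrestricted variances. McCormack and Hoff \cite{MH} showed that rescaling makes the partial trace estimator efficient in fixed dimension. Our averaging and one-step estimators are bias-corrected analogues, for correlations, of those in \cite{LT} and \cite{MH}. For the correlation model, Ekvall \cite{Ek} gave an algorithm for the joint maximum likelihood estimator with two sub-matrices. We know of no improvement on the rates of HLT for this model.

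The incidental parameter problem goes back to Neyman and Scott \cite{NS}. The likelihood of a maximal invariant is a classical remedy; see Moreira \cite{Mo}. Hoff, Niu and Wellner \cite{HNW} discuss information bounds for structured correlation matrices in fixed dimension. We use the missing information formula of Louis \cite{Lo} and the inequality of Brascamp and Lieb \cite{BL}. Bounding the volume of a variety by its degree is a standard device in the study of condition numbers; see Demmel \cite{De}. Lemma \ref{lem:trace} was suggested by the self-commutator trace estimates of Berger and Shaw \cite{BS}.

\subsection{Roadmap}

Section \ref{sec:model} sets out the model and the efficiency benchmark. Section \ref{sec:ml} contains the main results. Section \ref{sec:one} gives the one-step estimator, and Section \ref{sec:gen} treats dependent, non-normal data. Section \ref{sec:con} concludes. All proofs are in the Appendix.

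\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_*$ for the sum of the singular values, and $\|\cdot\|_1$ for the sum of the absolute entries. The entrywise product is $\circ$, and $e_p$ is the $p$th unit vector. For an $n_j\times n_j$ matrix $A$, put $A^{(j)}:=I_{n_1}\otimes\cdots\otimes A\otimes\cdots\otimes I_{n_v}$. A coordinate $i$ of $\R^n$ is identified with a multi-index $(i_1,\dots,i_v)$. The letter $C$ denotes positive constants that depend only on the constants in the assumptions. Limits are taken along arbitrary sequences of models with $nT\to\infty$, so $O_p$ statements are uniform in the parameters.

\section{The Kronecker Product Model}\label{sec:model}

We observe $y_1,\dots,y_T\in\R^n$ with mean $\mu$ and covariance matrix $\Sigma=D^{1/2}\Theta D^{1/2}$. Both $\mu$ and the positive diagonal matrix $D$ are unknown. Let $\hat\Sigma_T$ and $\hat\Theta_T$ be the sample covariance and correlation matrices.

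\begin{assumption}\label{as:model}
Equation \eqref{model} holds, where $\Theta_j$ is an $n_j\times n_j$ correlation matrix, $2\le n_j\le d$, and the eigenvalues of $\Theta_j$ are at least $\lambda$. Here $d$ and $\lambda\in(0,1/2]$ are constants.
\end{assumption}

\begin{assumption}\label{as:normal}
The $y_t$ are independent and normally distributed.
\end{assumption}

The parameter $\rho\in\R^s$ has entries $\rho_f:=(\Theta_j)_{pq}$, indexed by $f=(j,p,q)$ with $p<q$. Its $j$th block is $\rho_j$. Both $s$ and $v$ are of order $\log n$.

Put $m:=T-1$ and $N:=nm$. Under Assumption \ref{as:normal}, $m$ orthonormal contrasts of the observations form a matrix $D^{1/2}X$, where $X$ is $n\times m$ with independent $N(0,\Theta)$ columns. Let $X_i\in\R^m$ be its $i$th row and $u_i:=X_i/\|X_i\|$. The directions $u=(u_1,\dots,u_n)$ are observable, their law depends only on $\rho$, and $(\hat\Theta_T)_{il}=u_i\tp u_l$.

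To describe the efficiency benchmark, define for $f=(j,p,q)$
\begin{align*}
F_f&:=\tfrac12\big[e_pe_q\tp+e_qe_p\tp-\rho_f(e_pe_p\tp+e_qe_q\tp)\big],\\
A_f(\rho)&:=\frac{n_j}{n}\,\Theta_1^{-1}\otimes\cdots\otimes\Theta_{j-1}^{-1}\otimes F_f\otimes\Theta_{j+1}^{-1}\otimes\cdots\otimes\Theta_v^{-1},
\qquad \xi_f:=\frac1m\tr\big(A_f(\rho)XX\tp\big).
\end{align*}
The vector $\xi$ is the linearised error of an oracle who knows $D$ and the other sub-matrices, whitens the data with them, and estimates $\Theta_j$ by a sample correlation matrix. The diagonal of $F_f\Theta_j$ vanishes, so $\E\xi=0$. The matrix $J=J(\rho):=N\var(\xi)$ is block diagonal, and within block $j$
\[
J_{fg}=2n_j\tr(F_f\Theta_jF_g\Theta_j),\qquad J_{ff}=n_j(1-\rho_f^2)^2 .
\]
Appendix \ref{app:score} shows that $J/(nT)$ is the Cram\'er--Rao bound for $\rho$, and that the eigenvalues of $J$ lie in $[1/C,C]$.

\section{Marginal Likelihood Estimator}\label{sec:ml}

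\subsection{Estimation}

We start from an \emph{averaging estimator}. For $f=(j,p,q)$, let $\bar r_f$ be the mean of the $n/n_j$ entries $(\hat\Theta_T)_{il}$ with $i_j=p$, $l_j=q$ and $i_k=l_k$ for $k\ne j$. Let $\phi(x)$ be the expected sample correlation of $T$ independent bivariate normal observations with correlation $x$. It is an increasing bijection of $[-1,1]$. Set
\[
\tilde\rho_f:=\phi^{-1}(\bar r_f).
\]

Integrating out the lengths $\|X_i\|$ shows that, up to a constant, the log likelihood of $u$ is
\begin{equation}\label{ell}
\ell(\rho):=-\frac m2\log\det\Theta(\rho)+\log\int_{(0,\infty)^n}\exp\Big(-\frac12x\tp\big[\Theta(\rho)^{-1}\circ\hat\Theta_T\big]x\Big)\prod_{i=1}^nx_i^{m-1}\,dx .
\end{equation}
This is finite even if $\hat\Theta_T$ is singular. The \emph{marginal likelihood estimator} $\hat\rho$ maximises $\ell$ over the closed ball with centre $\tilde\rho$ and radius
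\[
\delta:=v^{-1}\sqrt{\log m/m}.
\]
If some sub-matrix fails to be positive definite in that ball, we set $\hat\rho:=\tilde\rho$.

\subsection{Rate of Convergence}

\begin{thm}\label{thm:rate}
Let Assumptions \ref{as:model} and \ref{as:normal} hold. There is a constant $T_0=T_0(d,\lambda)$ such that, if $T\ge T_0$ and $nT\to\infty$, then
\[
\|\hat\rho-\rho\|=O_p\bigg(\sqrt{\frac{\log n}{nT}}\bigg).
\]
\end{thm}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

The sample size may stay fixed while $n\to\infty$, and $\mu$ and $D$ are arbitrary. The next theorem shows that the rate is optimal and that some threshold $T_0>2$ is needed.

\begin{thm}\label{thm:lower}
Below, the infimum is over all estimators $\rho^\dagger$, and the supremum is over the models satisfying Assumptions \ref{as:model} and \ref{as:normal} with given $n_1,\dots,n_v$.
\begin{enumerate}[(i)]
\item For all $n$ and $T$,
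\[
\inf\sup\mathbb P\Big(\|\rho^\dagger-\rho\|\ge C^{-1}\sqrt{\log n/(nT)}\Big)\ge1/7 .
\]
This remains true if it is known that $\mu=0$, $D=I$ and $\|\Theta\|\le2$.
\item If $T=2$, all $n_j=2$ and $v\to\infty$, then $\liminf\,\inf\sup\mathbb P\big(\|\rho^\dagger-\rho\|\ge n^{-0.49}/2\big)\ge1/2$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

\subsection{Efficiency and Asymptotic Normality}

\begin{thm}\label{thm:clt}
Let the conditions of Theorem \ref{thm:rate} hold.
\begin{enumerate}[(i)]
\item We have
\[
\|\hat\rho-\rho-\xi\|=O_p\bigg(\frac{\log T}{\sqrt T}\sqrt{\frac{\log n}{nT}}\bigg).
\]
\item If $\log n\,\log^4T/T^2\to0$, then for any non-random $c\in\R^s$ with $\|c\|=1$,
\[
\frac{\sqrt{nT}\,c\tp(\hat\rho-\rho)}{\sqrt{c\tp J(\hat\rho)c}}\xrightarrow{d}N(0,1).
\]
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Since $\E\|\xi\|^2=\tr J/N$ is of order $\log n/(nT)$, part (i) says that $\hat\rho$ matches the oracle to first order whenever $T\to\infty$. Part (ii) allows $n=\exp(T^{2-\epsilon})$ for any $\epsilon>0$, whereas the CLTs of HLT require $n=o(T^{1/4})$.

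\section{One-Step Estimator}\label{sec:one}

The assumptions of HLT imply that $\|\Theta\|$ is bounded. Because $\|\Theta\|\ge\prod_j(1+\max_{p<q}|(\Theta_j)_{pq}|)$, this forces $\|\rho\|_1\le C$, so that most sub-matrices are close to the identity. In this case the integral in \eqref{ell} can be avoided. With $\phi$ applied entrywise, define
\[
\check\rho_f:=\tilde\rho_f+\tr\Big(A_f(\tilde\rho)\big[\hat\Theta_T-\phi(\Theta(\tilde\rho))\big]\Big),
\]
and set $\check\rho:=\tilde\rho$ if $\Theta(\tilde\rho)$ is singular.

\begin{thm}\label{thm:one}
Let Assumptions \ref{as:model} and \ref{as:normal} hold, and let $\|\Theta\|$ be bounded by a constant.
\begin{enumerate}[(i)]
\item For all $n$ and all $T\ge2$, $\E\|\tilde\rho-\rho\|^2\le C\log n/(nT)$.
\item For any non-random $c\in\R^s$ with $\|c\|=1$ and $\|c\|_1^2/T\to0$,
\[
\frac{\sqrt{nT}\,c\tp(\check\rho-\rho)}{\sqrt{c\tp J(\tilde\rho)c}}\xrightarrow{d}N(0,1).
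\]
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:one}.\end{proof}

For inference on a fixed number of parameters, part (ii) needs only $T\to\infty$.

HLT state their results for the log parameters $\theta$. These are the free entries of $\log\Theta_j-(\log\Theta_j)_{11}I$ for $j<v$ and of $\log\Theta_v+\sum_{j<v}(\log\Theta_j)_{11}I$. The gradient of $(\log\Theta_j)_{11}$ is $O(\|\rho_j\|)$. Hence, when $\|\Theta\|$ is bounded, $\theta$ is a locally Lipschitz function of $\rho$ uniformly in $v$, and our rates carry over to $\theta$.

\section{Dependent and Non-Normal Data}\label{sec:gen}

We now replace normality by the distributional assumptions of the main theorem of HLT.

\begin{assumption}\label{as:gen}
The series $y_t$ is weakly stationary. For some positive constants $K_1,\dots,K_4,r_1,r_2$, we have $\E\exp(K_2|a\tp y_t|^{r_1})\le K_1$ for all $t$ and all unit vectors $a$, the strong mixing coefficients satisfy $\alpha(h)\le\exp(-K_3h^{r_2})$, and the eigenvalues of $\Sigma$ are at least $K_4$.
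\end{assumption}

The model reads $\vech\log\Theta=E\theta$ for a known matrix $E$. Given a non-random positive definite matrix $W$ with condition number $\kappa(W)$, the MD estimator is
\[
\hat\theta_T:=(E\tp WE)^{-1}E\tp W\vech\log\hat\Theta_T .
\]
Its target $\theta^0$ is the same expression with $\Theta$ in place of $\hat\Theta_T$. Let $n/\varpi$ be the least eigenvalue of $E\tp E$.

\begin{thm}\label{thm:gen}
\mbox{}
\begin{enumerate}[(i)]
\item Let Assumption \ref{as:gen} hold and $n_j\le d$. The model may be misspecified. If $a_T:=\|\hat\Sigma_T-\Sigma\|=o_p(1)$, then
\[
\|\hat\theta_T-\theta^0\|=O_p\Big(\sqrt{\varpi\kappa(W)}\,\big(\sqrt{\log n/T}+a_T^2\big)\Big).
\]
\item Let Assumption \ref{as:normal} hold with $\Theta=I$, $W=I$, $n_j\le d$, $n<T$ and $n\to\infty$. Then $\|\hat\theta_T-\theta^0\|\ge n/(CT\sqrt{\log n})$ with probability approaching one.
\item Under Assumptions \ref{as:model} and \ref{as:gen}, for all $n$ and all $T\ge2$,
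\[
\E\|\tilde\rho-\rho\|^2\le C\Big(\frac1T+\frac{\log n}{T^2}\Big).
\]
For suitable constants in Assumption \ref{as:gen}, no estimator has error $o_p(T^{-1/2})$ uniformly over these models.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix \ref{app:gen}.\end{proof}

HLT work with $a_T=O_p(\sqrt{n/T})$. Part (i) then replaces their factor $\sqrt{n/T}$ by $\sqrt{\log n/T}+n/T$. By part (ii), their conjecture fails for $\hat\theta_T$ when $n^2/(T\log^2n)\to\infty$. By part (iii), $\tilde\rho$ does better than the conjectured rate, and it is minimax optimal when $\log n=O(T)$. The lower bound in (iii) also shows that tail conditions alone cannot replace normality in Theorem \ref{thm:rate}.

\section{Conclusions}\label{sec:con}

With normal data, unrestricted variances do not change the rate at which a Kronecker correlation matrix can be estimated, once $T$ exceeds a constant. They do not change the first-order error once $T\to\infty$. Two questions remain when $\|\Theta\|$ is unbounded. We have not determined the least possible $T_0$, and we do not know whether the growth condition in Theorem \ref{thm:clt}(ii) can be weakened to $T\to\infty$. We have also not studied the numerical evaluation of the log-concave integral in \eqref{ell}.

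\appendix
\section{Appendix}

Appendices \ref{app:score} and \ref{app:pilot} treat the efficient score and the averaging estimator. Appendix \ref{app:missing} contains the main estimate. Appendices \ref{app:main}--\ref{app:gen} prove the theorems, and Appendix \ref{app:aux} states three results quoted from the literature. Assumptions \ref{as:model} and \ref{as:normal} are in force in Appendices \ref{app:score}--\ref{app:one}.

\subsection{The Efficient Score}\label{app:score}

Let $z\in\R^N=\R^n\otimes\R^m$ stack the rows of $\Theta^{-1/2}X$, so that $z\sim N(0,I_N)$. Multiplying the rows of $X$ by the entries of $a\in\R^n$ acts on $z$ by
\[
M_a:=\Theta^{-1/2}\diag(a)\Theta^{1/2}\otimes I_m .
\]
These matrices commute with one another.

For $h\in\R^s$, let $H_j(h)$ be the symmetric matrix with zero diagonal and off-diagonal entries $h_j$. Choose a diagonal matrix $\Lambda_j$ so that
\[
B_j(h):=\Theta_j^{-1/2}\big(H_j+\Lambda_j\Theta_j+\Theta_j\Lambda_j\big)\Theta_j^{-1/2}
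\]
satisfies
\begin{equation}\label{orth}
\text{the diagonal of }\Theta_j^{1/2}B_j\Theta_j^{-1/2}\text{ is zero.}
\end{equation}
This is a linear system for $\Lambda_j$ with the positive definite matrix $I+\Theta_j\circ\Theta_j^{-1}$, so it has a unique solution. In particular $\tr B_j=0$. The linear map $h_j\mapsto B_j$ is injective, since $B_j=0$ forces first $\Lambda_j=0$ and then $H_j=0$. It depends smoothly on $\Theta_j$, so by compactness $\|h_j\|/C\le\|B_j\|\le C\|h_j\|$. Define $B$, $S$ and $\cI=\cI(\rho)$ by
\[
B(h):=\sum_jB_j^{(j)}\otimes I_m,\qquad h\tp S:=\tfrac12z\tp Bz,\qquad h\tp\cI h:=\frac{\tr B^2}{2N}=\sum_j\frac{\tr B_j^2}{2n_j}.
\]
Then $\E S=0$ and $\var S=N\cI$. The matrix $\cI$ is block diagonal, has eigenvalues in $[1/C,C]$, and is $C$-Lipschitz in $\rho$.

The scores for $D$ are the variables $z\tp M_az-\tr M_a$. By construction, $S$ differs from the ordinary score for $\rho$ by such variables. By \eqref{orth}, $\tr(BM_a)=0$, so $S$ is uncorrelated with all of them. Thus $S$ is the efficient score.

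Let $G_j$ be the symmetric matrix such that $\tr(FG_j)=(n_j/N)\tr[(\Theta_1^{-1}\otimes\cdots\otimes F\otimes\cdots\otimes\Theta_v^{-1})XX\tp]$ for all $F$. Then $\xi_f=\tr(F_fG_j)$. This means that $G_j=H_j(\xi)+\Lambda\Theta_j+\Theta_j\Lambda$, where $\Lambda$ is half the diagonal part of $G_j$. By \eqref{orth},
\[
h\tp S=\sum_j\frac N{2n_j}\tr\big(B_j(h)\Theta_j^{-1/2}G_j\Theta_j^{-1/2}\big)=\sum_j\frac N{2n_j}\tr\big(B_j(h)B_j(\xi)\big)=Nh\tp\cI\xi .
\]
Therefore $J=\cI^{-1}$ and $\xi=JS/N$.

\subsection{The Averaging Estimator}\label{app:pilot}

\begin{lemma}\label{lem:pilot}
We have $\phi(0)=0$ and $\phi'\ge m/(m+2)\ge1/3$. If $m\ge3$, then $\phi'\le(m-1)/(m-2)$. For all $T\ge2$,
\[
\E(\tilde\rho_f-\rho_f)^2\le\frac{C\|\Theta\|_F^2}{n^2m}\le\frac Cm\Big(1-\frac\lambda2\Big)^v .
\]
\end{lemma}

\begin{proof}
Let $\zeta\sim N(0,I_m)$, and let $b_k$ be the squared $L^2$ norm of the degree $k$ part of the Hermite expansion of $\zeta/\|\zeta\|$. Mehler's formula gives $\phi(x)=\sum_{k\text{ odd}}b_kx^k$, so $b_1\le\phi'\le\sum kb_k$. By H\"older's inequality,
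\[
b_1=\frac{(\E\|\zeta\|)^2}m\ge\frac{(\E\|\zeta\|^2)^3}{m\,\E\|\zeta\|^4}=\frac m{m+2}.
\]
For $m\ge3$ we also have $\sum kb_k=\E\|\nabla(\zeta/\|\zeta\|)\|_F^2=(m-1)/(m-2)$.

The gradient of $u_i\tp u_l$ in $X_i$ has norm at most $1/\|X_i\|$. The Gaussian Poincar\'e inequality, or boundedness if $m\le2$, gives $\var(u_i\tp u_l)\le C/m$. Take two of the pairs $(X_i,X_l)$ that enter $\bar r_f$. Their cross-covariance is $\omega$ times their common covariance, where $\omega$ is the corresponding entry of $\bigotimes_{k\ne j}\Theta_k$. The sample correlation is an even function of the pair. By Mehler's formula, the covariance of the two sample correlations is therefore at most $C\omega^2/m$. Summing gives $\var\bar r_f\le C\|\Theta\|_F^2/(n^2m)$. Now use $\E\bar r_f=\phi(\rho_f)$ and $\phi'\ge1/3$. Finally, $|\rho_f|\le1-\lambda$ implies $\|\Theta_j\|_F^2/n_j^2\le1-\lambda/2$.
\end{proof}

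\subsection{The Missing Information}\label{app:missing}

Let $m\ge3$, and let $\mathcal O$ be the open set of $z$ for which no row of $X$ vanishes. For $z\in\mathcal O$, the subspace $\mathcal L(z):=\{M_az:a\in\R^n\}$ has dimension $n$, depends only on $u$, and is invariant under every $M_a$. Let $P=P(z)$ be the orthogonal projection on it.

Given $u$, the vector $z\in\mathcal L(z)$ is a one-to-one linear function of the lengths $x_i=\|X_i\|$. These have density proportional to $e^{-\|z\|^2/2}\prod x_i^{m-1}$ on $(0,\infty)^n$. Theorem \ref{aux:bl} therefore gives
\begin{equation}\label{bl}
\var(h\tp S\mid u)\le\E\big[\|PBz\|^2\mid u\big].
\end{equation}
If $P$ were independent of $z$, the right side would have mean $O(n\log m)$ for a unit vector $h$. We show that the dependence costs at most one more logarithm.

Write $V\in\cE(a,b)$ if $\E\exp\{(V-a)/b\}\le1$. This implies $\E V\le a$ and $\mathbb P(V>a+bx)\le e^{-x}$. By convexity, the property survives conditional expectation and enlargement of $a$ or $b$. Also, if $V_i\in\cE(a_i,b_i)$ for $i=1,2$, then $V_1+V_2\in\cE(a_1+a_2,b_1+b_2)$.

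\begin{thm}\label{thm:key}
If $\|h\|\le1$, then $\|PB(h)z\|^2\in\cE\big(Cn\log^2m,\ C(v+\log m)\big)$.
\end{thm}

We need three lemmas. The first is an inequality for subspaces that are invariant under rescaling in one index.

\begin{lemma}\label{lem:trace}
Let $\cP$ be an orthogonal projection in $\R^{n_j}\otimes\R^k$ whose range is invariant under $\Theta_j^{-1/2}\Lambda\Theta_j^{1/2}\otimes I_k$ for every diagonal $\Lambda$. Put
\[
\tau:=\max\big\{\tr[(Y\otimes I_k)\cP]:\ Y=Y\tp,\ \tr Y=0,\ \|Y\|\le1\big\}.
\]
Then $|\tr[(B_j\otimes Z)\cP]|\le C\|B_j\|\tau$ for every symmetric $B_j$ satisfying \eqref{orth} and every $Z$ with $\|Z\|\le1$. The constant does not depend on $k$.
\end{lemma}

\begin{proof}
Put $\Xi:=\Theta_j\otimes I_k$ and $U:=\Xi^{1/2}\cP\Xi^{1/2}$. The range of $U$ is invariant under every $\Lambda\otimes I_k$. Hence the orthogonal projection on it is block diagonal, say $\Pi=\diag(\Pi_1,\dots,\Pi_{n_j})$. Since $U=\Pi U\Pi$ and $U\preceq\Xi$, the matrix $R:=\Pi\Xi\Pi-U$ is positive semidefinite. As $\Theta_j$ has unit diagonal, $\tr(\Pi\Xi\Pi)=\tr\Pi=\tr\cP$, and $I-\Theta_j$ is traceless. So
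\[
\|R\|_*=\tr R=\tr[(I-\Xi)\cP]\le C\tau .
\]
For $f=(j,p,q)$, multiplying out the blocks gives
\[
\tr[(F_f\otimes Z)U]=\tr[(F_f\otimes Z)\Pi\Xi\Pi]+O(\tau)=-\tfrac12\rho_f\tr\big[Z(\Pi_p-\Pi_q)^2\big]+O(\tau).
\]
For $Z=I$ the left side is $O(\tau)$, because $\Theta_j^{1/2}F_f\Theta_j^{1/2}$ is traceless. Thus $|\rho_f|\tr[(\Pi_p-\Pi_q)^2]=O(\tau)$. Since $(\Pi_p-\Pi_q)^2$ is positive semidefinite, the left side is then $O(\tau)$ for every $Z$ with $\|Z\|\le1$.

Finally, put $A:=\Theta_j^{-1/2}B_j\Theta_j^{-1/2}$. Condition \eqref{orth} says that $A=\sum_{p<q}2A_{pq}F_{(j,p,q)}$. As $\tr[(B_j\otimes Z)\cP]=\tr[(A\otimes Z)U]$, the lemma follows.
\end{proof}

The second lemma replaces a covering argument. Its bound does not involve the sizes of the matrices $M_a$.

\begin{lemma}\label{lem:vol}
Let $A$ be a symmetric $N\times N$ matrix with $\|A\|<1$. On $\mathcal O$ define
\[
w(z):=P(z)Az,\qquad \cA:=\begin{pmatrix}0&A\\A&0\end{pmatrix},\qquad \Phi(z):=(I-\cA)^{1/2}\begin{pmatrix}z\\w(z)\end{pmatrix}.
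\]
With $\dot\Phi$ the Jacobian matrix of $\Phi$,
\[
\E\Big[e^{\|w(z)\|^2/2}\det(\dot\Phi\tp\dot\Phi)^{1/2}\Big]\le2^n\binom Nn .
\]
\end{lemma}

\begin{proof}
The map $w$ is smooth and $w(xz)=xw(z)$ for real $x\ne0$. So $\mathcal C:=\Phi(\mathcal O)$ is a smooth $N$-dimensional cone. Since $z\tp Aw=\|w\|^2$, we have $\|\Phi\|^2=\|z\|^2-\|w\|^2$. The expectation is therefore the surface integral of $(2\pi)^{-N/2}e^{-\|\cdot\|^2/2}$ over $\mathcal C$. In polar coordinates it equals $\mathrm{vol}(\mathcal C\cap\mathbb S^{2N-1})/\mathrm{vol}(\mathbb S^{N-1})$. By Theorem \ref{aux:cr}, and after undoing the linear map $(I-\cA)^{1/2}$, it suffices to prove the following: a subspace $\mathcal H$ of dimension $N+1$ that is transversal to the graph of $w$ contains at most $2^n\binom Nn$ lines of that graph.

For $z\in\mathcal O$, the point $(z,w)$ lies on the graph if and only if there is $a\in\R^n$ with
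\begin{equation}\label{sys}
w-M_az=0,\qquad (M_{e_i}z)\tp(Az-w)=0\quad(i=1,\dots,n).
\end{equation}
Such an $a$ is unique. The Jacobian of \eqref{sys} in $(w,a)$ is invertible. Indeed, a null vector satisfies $\dot w=M_{\dot a}z\in\mathcal L(z)$ and $\dot w\perp\mathcal L(z)$, so it is zero. Hence the kernel of the full Jacobian projects bijectively on the tangent space of the graph.

Now restrict $(z,w)$ to $\mathcal H$. By transversality, the kernel reduces to the radial direction. Write the first $N$ equations as $a_0w-M_az=0$. Each line of the graph in $\mathcal H$ then gives a distinct nonsingular solution in $\mathbb{CP}^N\times\mathbb{CP}^n$ of $N$ equations of bidegree $(1,1)$ and $n$ equations of bidegree $(2,0)$. By Theorem \ref{aux:bez}, their number is at most the coefficient of $x^Ny^n$ in $(x+y)^N(2x)^n$, which is $2^n\binom Nn$.
\end{proof}

\begin{lemma}\label{lem:trunc}
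Let $Y=\sum_jY_j^{(j)}\otimes I_m$, where the $Y_j$ are symmetric and traceless and $\sum_j\|Y_j\|^2\le1$. Then $\|Y\|\le\sqrt v$ and $\tr Y^4\le CN$. Put $L:=2\sqrt{\log m}$, and split $Y=Y'+Y''$ according to whether an eigenvalue is at most $L$ in absolute value or not. Then $\|Y''\|_F^2\le Cn$ and $\|Y''\|_*\le Cn$.
\end{lemma}

\begin{proof}
A uniformly chosen eigenvalue of $Y$ is a sum of independent centred variables bounded by $\|Y_j\|$. By Hoeffding's inequality, it exceeds $x$ in absolute value with probability at most $2e^{-x^2/2}$. So its fourth moment is bounded, and it exceeds $L$ with probability at most $2/m^2$. The Cauchy--Schwarz inequality gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By homogeneity we may assume $\sum_j\|B_j\|^2\le1$. Split $B=B'+B''$ as in Lemma \ref{lem:trunc}. We apply Lemma \ref{lem:vol} with $A:=\epsilon B'/L$, where the constant $\epsilon\le1/2$ is chosen below. We claim that
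\begin{equation}\label{jac}
\log\det(\dot\Phi\tp\dot\Phi)\ge-Cn\qquad\text{for every }z\in\mathcal O .
\end{equation}

Fix $z$. Let $G$ be the Jacobian matrix of $w$, with singular values $\sigma_i$. Let $\cP$ be the orthogonal projection of $\R^{2N}$ on the graph of $G$, with $N\times N$ blocks $\cP_{11},\dots,\cP_{22}$. Put
\[
\beta:=\tr\cP_{22}=N-\tr\cP_{11}=\sum_i\frac{\sigma_i^2}{1+\sigma_i^2}\le\log\det(I+G\tp G).
\]
We have $\det(\dot\Phi\tp\dot\Phi)=\det(I+G\tp G)\det(I-\cP\cA\cP)$. The last $N$ rows of $\cP$ have squared Frobenius norm $\beta$, so $\|\cP\cA\cP\|_F\le2\epsilon\sqrt\beta$. Using $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, we get
\begin{equation}\label{jac2}
\log\det(\dot\Phi\tp\dot\Phi)\ge(1-4\epsilon^2)\beta-\tr(\cA\cP).
\end{equation}

Write $w(z)=M_{a(z)}z$. By the product rule, $Gx\in M_{a(z)}x+\mathcal L(z)$ for every $x$. So the graph of $G$ has codimension $n$ in
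\[
\Gamma:=\{(x,\,M_{a(z)}x+x'):\ x\in\R^N,\ x'\in\mathcal L(z)\}.
\]
Let $\bar\cP$ be the orthogonal projection on $\Gamma$. Then $\bar\cP-\cP$ is a projection of rank $n$. The matrices $M_a$ commute and preserve $\mathcal L(z)$, so $\Gamma$ is invariant under every $I_2\otimes M_a$. Taking $a$ to depend only on the $j$th index, we see that Lemma \ref{lem:trace} applies to $\bar\cP$ for each $j$. We take for $Z$ the matrix that swaps the two copies of $\R^{N/n_j}$, and sum over $j$. This gives symmetric traceless $Y_j$ with $\|Y_j\|\le\|B_j\|$ such that, with $Y:=\sum_jY_j^{(j)}\otimes I_m$,
\[
\tr\left[\begin{pmatrix}0&B\\B&0\end{pmatrix}\bar\cP\right]\le C\tr\big[Y(\bar\cP_{11}+\bar\cP_{22})\big]=C\tr\big[Y\{\bar\cP_{22}-(I-\bar\cP_{11})\}\big].
\]
The equality uses $\tr Y=0$. The matrices $\bar\cP_{22}$ and $I-\bar\cP_{11}$ lie between $0$ and $I$, and their traces are at most $\beta+n$ and $\beta$. By Lemma \ref{lem:trunc} applied to $Y$, the right side is at most $CL(2\beta+n)+Cn$. Hence
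\[
\tr(\cA\cP)\le\tr(\cA\bar\cP)+n\le\frac\epsilon L\big\{CL(2\beta+n)+Cn+2\|B''\|_*\big\}+n\le C\epsilon\beta+Cn .
\]
For a small enough constant $\epsilon$, this and \eqref{jac2} prove \eqref{jac}.

Since $\binom Nn\le(em)^n$, Lemma \ref{lem:vol} and \eqref{jac} give $\E e^{\|w\|^2/2}\le e^{Cn\log m}$. As $PB'z=Lw/\epsilon$, this says that $\|PB'z\|^2\in\cE(Cn\log^2m,C\log m)$. Next, $\|B''\|^2\le v$ gives $\E\exp\{\|B''z\|^2/(4v)\}\le\exp\{\|B''\|_F^2/(2v)\}$, so $\|B''z\|^2\in\cE(Cn,4v)$. The theorem follows from $\|PBz\|^2\le2\|PB'z\|^2+2\|B''z\|^2$.
\end{proof}

\subsection{The Proofs of Theorems \ref{thm:rate} and \ref{thm:clt}}\label{app:main}

Let $\mathcal U$ be the ball of radius $2\delta$ about the true $\rho$, and put
\[
\eta:=\frac{\log^2m}m+\sqrt{\frac{\log m}{vm}},\qquad \nu:=Nv\delta^2=\frac{n\log m}v .
\]
Since $n\ge2^v$, we have $v^3\le Cn$, and $\nu\to\infty$ as $nT\to\infty$. Taking $T_0$ large makes $\eta$ and $\sqrt v\,\delta$ smaller than any given constant. In particular, all sub-matrices have eigenvalues at least $\lambda/2$ on $\mathcal U$, so the preceding results hold throughout $\mathcal U$.

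\begin{lemma}\label{lem:hess}
With probability approaching one, $\sup_{\rho'\in\mathcal U}\|N^{-1}\nabla^2\ell(\rho')+\cI(\rho)\|\le C\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: one point, under its own law.} Fix $\rho'\in\mathcal U$ and a unit vector $h$. In this step $\Theta_j$, $z$, $B$, $P$ and all expectations refer to $\rho'$. Let $\Sigma_j(x)$ be the multiple of $e^{x\Lambda_j}(\Theta_j+xH_j)e^{x\Lambda_j}$ whose determinant is $\det\Theta_j$. Because $\tr B_j=0$, the multiplier is $1+O(x^2)$. Hence
\[
\log\big(\Theta_j^{1/2}\Sigma_j(x)^{-1}\Theta_j^{1/2}\big)=-xB_j+\tfrac12x^2R_j+O(x^3),\qquad\tr R_j=0,\quad\|R_j\|\le C\|h_j\|^2 .
\]
The covariance matrix $\bigotimes_j\Sigma_j(x)$ has constant determinant, and its correlation matrix is $\Theta(\rho'+xh)$. Therefore
\[
\ell(\rho'+xh)-\ell(\rho')=\log\E\big[\exp\{-\tfrac12z\tp(\Omega(x)-I)z\}\mid u\big],
\]
where $\Omega(x)=I-xB+\frac12x^2Q+O(x^3)$ and $Q:=B^2+\sum_jR_j^{(j)}\otimes I_m$. Differentiating gives
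\begin{equation}\label{louis}
\nabla\ell(\rho')=\E[S\mid u],\qquad h\tp\nabla^2\ell(\rho')h=-\tfrac12\E[z\tp Qz\mid u]+\var(h\tp S\mid u).
\end{equation}
Since $\tr Q=2Nh\tp\cI(\rho')h$, inequality \eqref{bl} yields
\[
V:=\big|h\tp\{\nabla^2\ell(\rho')+N\cI(\rho')\}h\big|\le\E\big[\,|z\tp Qz-\tr Q|+\|PBz\|^2\mid u\big].
\]
By Lemma \ref{lem:trunc}, $\|Q\|\le Cv$ and $\|Q\|_F^2\le CN$. The moment generating function of a normal quadratic form then gives $|z\tp Qz-\tr Q|\in\cE(CN/b+b,\,b)$ for every $b\ge Cv$. Take $b=Cv+\sqrt{N/\nu}$, and note that $N\eta=n\log^2m+\sqrt{N\nu}$. With Theorem \ref{thm:key} we obtain $V\in\cE(CN\eta,CN\eta/\nu)$. So for every $k\ge1$,
\[
\mathbb P_{\rho'}(V>CkN\eta)\le e^{-k\nu}.
\]

\emph{Step 2: change of measure.} The eigenvalues $\omega_i$ of $\Theta(\rho')^{-1}\Theta(\rho)$ satisfy $|\log\omega_i|\le C\|\rho'-\rho\|_1\le C\sqrt v\,\delta$. The likelihood ratio of $X$ therefore has second moment
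\[
\E_{\rho'}\Big(\frac{d\mathbb P_\rho}{d\mathbb P_{\rho'}}\Big)^2=\prod_{i=1}^n\{1-(1-\omega_i)^2\}^{-m/2}\le e^{C\nu}.
\]
By the Cauchy--Schwarz inequality, $\mathbb P_\rho(V>CkN\eta)\le e^{(C-k)\nu/2}$.

\emph{Step 3: uniformity.} At any $\rho'\in\mathcal U$, the derivatives of order $r\le3$ of the log likelihood of $X$, in unit directions, are bounded by $Cv^r(N+\|z\|^2)$. Under $\rho'$, the variable $\|z\|^2$ is $\chi^2_N$ and independent of $u$, because $u$ is a function of $z/\|z\|$. Differentiating under the integral in \eqref{ell} thus bounds the third derivatives of $\ell$ by $Cv^3N^3\le CN^4$, for every $u$.

It is therefore enough to let $\rho'$ range over an $N^{-5}$-net of $\mathcal U$ and $h$ over a $1/4$-net of the unit sphere. The number of such pairs is at most $e^{Cs\log N}\le e^{C\nu}$, since $s\log N\le Cv^2\log m$. For a large constant $k$, the union bound from Step 2 tends to zero. Finally, $\|\cI(\rho')-\cI(\rho)\|\le C\delta\le C\eta$.
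\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:pilot}, $\E\|\tilde\rho-\rho\|^2/\delta^2\le Cv^3(1-\lambda/2)^v/\log m\to0$. So with probability approaching one $\|\tilde\rho-\rho\|\le\delta/2$, and then the ball that defines $\hat\rho$ contains $\rho$ and lies in $\mathcal U$. By Lemma \ref{lem:hess} and the choice of $T_0$, we may also assume that $\nabla^2\ell\preceq-(N/C)I$ on $\mathcal U$. Then $\ell(\hat\rho)\ge\ell(\rho)$ implies $\|\hat\rho-\rho\|\le C\|\nabla\ell(\rho)\|/N$. By \eqref{louis}, $\E\|\nabla\ell(\rho)\|^2\le\E\|S\|^2\le CsN$. Hence $\|\hat\rho-\rho\|=O_p(\sqrt{s/N})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Since $s/(N\delta^2)\le Cv^3/(n\log m)\to0$, the maximiser is interior with probability approaching one. Then $\nabla\ell(\hat\rho)=0$. Integrate the Hessian from $\rho$ to $\hat\rho$, and use Lemma \ref{lem:hess} and $\xi=JS/N$. In Euclidean norm,
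\[
\sqrt N(\hat\rho-\rho-\xi)=N^{-1/2}J\big(\E[S\mid u]-S\big)+O_p(\eta\sqrt s).
\]
By \eqref{bl} and Theorem \ref{thm:key}, the first term on the right has mean zero and covariance matrix at most $C(\log^2m/m)I$. As $\eta\le C\log m/\sqrt m$, part (i) follows.

The condition of part (ii) implies $m\to\infty$ and $\eta\sqrt s\to0$. Hence $\sqrt Nc\tp(\hat\rho-\rho-\xi)=o_p(1)$. Now $c\tp\xi=z\tp Bz/(2N)$ with $B=B(Jc)$. This is a centred weighted sum of independent $\chi^2_1$ variables with variance $c\tp Jc/N$, and $\|B\|/\|B\|_F\le C\sqrt{v/N}\to0$. Lyapunov's CLT applies. Finally, $\|J(\hat\rho)-J\|=o_p(1)$ and $N/(nT)\to1$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:lower}}\label{app:lower}

For part (i), let $\rho_{(j,1,2)}=\pm\epsilon$ for each $j$, with all other entries zero and $\epsilon=1/(C\sqrt{nT})$. For large $C$, Assumption \ref{as:model} holds and $\|\Theta\|\le e^{v\epsilon}\le2$. If $\Theta$ and $\Theta'$ differ in one sign, the eigenvalues of $\Theta^{-1}\Theta'$ are $1+O(\epsilon)$. The Kullback--Leibler divergence is then $O(nT\epsilon^2)$, so the total variation distance is at most $1/2$ for large $C$. Under uniformly random signs, any estimator gets each sign wrong with probability at least $1/4$; this is Assouad's argument. It therefore gets at least $v/8$ signs wrong with probability at least $1/7$. On that event its error is at least $\epsilon\sqrt{v/8}$.

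For part (ii), let $\rho_2=\dots=\rho_v=1/2$ and $\rho_1\in\{0,n^{-0.49}\}$. Here $m=1$, so $u$ is the vector of signs of $X$. Give $\mu$ the prior $N(0,b'I)$, and give the $\log D_{ii}$ independent uniform priors on $[-b,b]$. Let $b'\to\infty$ and then $b\to\infty$. The total variation distance between the two laws of the data tends to that between the two laws of $u$. It suffices to show that the latter tends to zero.

Put $\Xi:=\Theta_2\otimes\cdots\otimes\Theta_v$ and $\epsilon:=\rho_1/\sqrt{1-\rho_1^2}$. Then $u$ is the vector of signs of $(\Xi^{1/2}\zeta,V)$, where $V:=\Xi^{1/2}(\zeta'+\epsilon\zeta)$ and $\zeta,\zeta'$ are independent standard normal vectors. The square roots of the eigenvalues of $\Xi$ have mean
\[
\big\{(\sqrt{3/2}+\sqrt{1/2})/2\big\}^{v-1}\le Cn^{-0.05}.
\]
Let $V^0$ be the projection of $V$ on the eigenvectors with eigenvalue at least one. There are $k\le Cn^{0.95}$ of them. The eigenvectors can be taken with entries $\pm(n/2)^{-1/2}$, so each coordinate of $V-V^0$ has variance at most $Cn^{-0.05}$.

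Put $\mathcal S:=\{i:|V^0_i|\le n^{-0.025}\log n\}$. The coordinates of $V^0$ have variance tending to one, so $\E|\mathcal S|\le Cn^{0.975}\log n$. Under both hypotheses, with probability approaching one, $V$ and $V^0$ have the same signs outside $\mathcal S$. On that event $u$ is a function of $(\zeta,V^0,(V_i)_{i\in\mathcal S})$.

Given $\zeta$, this statistic reveals $\zeta'+\epsilon\zeta$ on a fixed subspace of dimension $k$, and then on an orthogonal subspace of dimension at most $|\mathcal S|$ that is determined by $V^0$. When $\rho_1=0$, the vectors $V^0$ and $\zeta$ are independent. By the chain rule, the Kullback--Leibler divergence of the law under $\rho_1=0$ from the other law is at most
\[
\tfrac12\epsilon^2(k+\E|\mathcal S|)\le Cn^{-0.005}\log n\to0 .
\]
Pinsker's inequality completes the proof.\qed

\subsection{The Proof of Theorem \ref{thm:one}}\label{app:one}

Part (i) is Lemma \ref{lem:pilot} with $\|\Theta\|_F^2\le Cn$. For part (ii), note that $m\to\infty$. Put $\Delta_k:=\|\tilde\rho_k-\rho_k\|_1$ and $\Delta:=\sum_k\Delta_k$. Then
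\[
\E\Delta_k^2\le C/N,\qquad\E\Delta^2\le Cs^2/N\le C/\sqrt{Nm}.
\]
We work on the event $\{\Delta\le\lambda/2\}$, whose probability tends to one. We show that, for each $f=(j,p,q)$,
\begin{equation}\label{onegoal}
\E\big[|\check\rho_f-\rho_f-\xi_f|\,1\{\Delta\le\lambda/2\}\big]\le C/\sqrt{Nm}.
\end{equation}
This gives $\sqrt Nc\tp(\check\rho-\rho-\xi)=O_p(\|c\|_1/\sqrt m)$, and the proof ends as for Theorem \ref{thm:clt}(ii).

If $\|\rho'-\rho\|_1\le\lambda/2$, the absolute row sums of $\Theta_k(\rho')^{-1}-I$ are at most $C\|\rho'_k\|_1$. Since $\|\rho\|_1\le C$, the matrix $A_f(\rho')$ and its first and second partial derivatives have absolute row sums at most $C/n$. Write $\tilde A:=A_f(\tilde\rho)$, $\tilde\Theta:=\Theta(\tilde\rho)$, $Z:=\hat\Theta_T-\phi(\Theta)$ and $\psi(x):=\phi(x)-x$. Then $\E Z=0$, and $|\psi'|\le C/m$ by Lemma \ref{lem:pilot}. As $\tr(\tilde A\tilde\Theta)=0$,
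\[
\check\rho_f-\rho_f=\tr(\tilde AZ)+\big\{\tilde\rho_f-\rho_f+\tr(\tilde A\Theta)\big\}+\tr\big(\tilde A[\psi(\Theta)-\psi(\tilde\Theta)]\big).
\]

The second term is $O(\Delta^2)$, because $\tr(\tilde A\Theta)=(\rho_f-\tilde\rho_f)\prod_{k\ne j}\{\tr(\tilde\Theta_k^{-1}\Theta_k)/n_k\}$.

For the third term, use $|\tilde\Theta_{il}-\Theta_{il}|\le\sum_k1\{i_k\ne l_k\}\Delta_k$. For $k\ne j$, the sum of $|\tilde A_{il}|$ over the pairs with $i_k\ne l_k$ is at most $C\|\tilde\rho_k\|_1$. So this term is at most $Cm^{-1}(\Delta_j+\sum_k\|\rho_k\|_1\Delta_k+\Delta^2)$ in absolute value, which has mean $O(1/\sqrt{Nm})$.

For the first term, the entries of $Z$ are bounded, so Taylor's formula gives
\[
\tr(\tilde AZ)=\tr(A_f(\rho)Z)+\sum_g(\tilde\rho_g-\rho_g)\tr\big(\partial_gA_f(\rho)Z\big)+O(\Delta^2).
\]
Let $A$ be non-random and symmetric with absolute row sums at most $C/n$, and let $r_{il}$ be a function of $(X_i,X_l)$. Since $\|\Theta\|\le C$, the Gaussian Poincar\'e inequality gives
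\[
\var\Big(\sum_{i,l}A_{il}r_{il}\Big)\le\frac Cn\max_{i,l}\E\|\nabla r_{il}\|^2 .
\]
With $r_{il}=u_i\tp u_l$, this shows that $\tr(\partial_gA_f(\rho)Z)$ has variance at most $C/N$. So the sum over $g$ has mean absolute value at most $Cs^2/N$. Next take
\[
r_{il}=u_i\tp u_l-m^{-1}\big\{X_i\tp X_l-\tfrac12\Theta_{il}(\|X_i\|^2+\|X_l\|^2)\big\}.
\]
This is constant for $i=l$. For $i\ne l$, its gradient in $X_i$ is
\[
X_l\Big(\frac1{\|X_i\|\|X_l\|}-\frac1m\Big)-X_i\Big(\frac{u_i\tp u_l}{\|X_i\|^2}-\frac{\Theta_{il}}m\Big).
\]
Both brackets are $O(m^{-3/2})$ in $L^4$, so $\E\|\nabla r_{il}\|^2\le C/m^2$. The diagonal of $A_f(\rho)\Theta$ vanishes, so $\tr(A_f(\rho)Z)-\xi_f$ is the centred version of $\sum_{i,l}(A_f(\rho))_{il}r_{il}$. Its variance is at most $C/(Nm)$. This proves \eqref{onegoal}.\qed

\subsection{The Proof of Theorem \ref{thm:gen}}\label{app:gen}

Under Assumption \ref{as:gen}, the eigenvalues of $\Sigma$, $D$ and $\Theta$ lie in $[1/C,C]$. Put $\Delta:=D^{-1/2}(\hat\Sigma_T-\Sigma)D^{-1/2}$. We first show that
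\begin{equation}\label{mom}
\E(a\tp\Delta b)^4\le C/T^2\qquad\text{for all unit vectors }a,b .
\end{equation}
Let $\zeta_t$ be centred functions of $y_t$ with bounded moments of every order, and let $t_1\le\dots\le t_k$. Davydov's covariance inequality \cite{Da}, applied to the first factor and to the last, gives
\[
|\E\zeta_{t_1}\cdots\zeta_{t_k}|\le C\alpha(t_2-t_1)^{1/4}\alpha(t_k-t_{k-1})^{1/4}.
\]
So the time average of $\zeta_t$ has $k$th moment $O(T^{-2})$ for $k=4,8$. Use $k=4$ for the centred products of linear forms in $y_t-\mu$, and $k=8$ for the linear forms that enter the mean correction. This proves \eqref{mom}.

For part (i), let $\Delta_d$ be the diagonal part of $\Delta$. When $\|\Delta\|$ is small, expanding the rescaling and the resolvent formula for the logarithm gives
\[
\log\hat\Theta_T-\log\Theta=\int_0^\infty(\Theta+xI)^{-1}\big[\Delta-\tfrac12(\Delta_d\Theta+\Theta\Delta_d)\big](\Theta+xI)^{-1}dx+R,\qquad\|R\|\le Ca_T^2 .
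\]
The integral is a linear map of $\Delta$ that is bounded in Frobenius norm. Also
\[
\|(E\tp WE)^{-1}E\tp W\|^2\le\|(E\tp WE)^{-1}\|\,\|W\|\le\varpi\kappa(W)/n .
\]
Since $\|R\|_F\le\sqrt n\|R\|$, the remainder contributes at most $C\sqrt{\varpi\kappa(W)}\,a_T^2$ to $\|\hat\theta_T-\theta^0\|$. The integral contributes $\tr(A\Delta)$ to each of the $O(\log n)$ coordinates, where $A$ is non-random and symmetric with $\|A\|_*\le\sqrt n\|A\|_F\le C\sqrt{\varpi\kappa(W)}$. Diagonalising $A$ and using \eqref{mom} and Minkowski's inequality, we get $\E[\tr(A\Delta)]^2\le C\varpi\kappa(W)/T$. This proves (i).

For part (ii), note that $\theta^0=0$ and that $\vech I$ lies in the column space of $E$. So the fitted matrix has the same trace as $\log\hat\Theta_T$. Each of its diagonal entries is at most $\|\hat\theta_T\|_1$ in absolute value. Therefore
\[
|\log\det\hat\Theta_T|\le n\|\hat\theta_T\|_1\le Cn\sqrt{\log n}\,\|\hat\theta_T\| .
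\]
Let $\beta_i$ be the squared length of the projection of $u_{i+1}$ on the span of $u_1,\dots,u_i$. The $\beta_i$ are independent $\mathrm{Beta}(i/2,(m-i)/2)$ variables, and $-\log\det\hat\Theta_T=-\sum_{i<n}\log(1-\beta_i)\ge\sum_{i<n}\beta_i$. The last sum has mean $n(n-1)/(2m)$ and variance at most $n^2/m^2$. Chebyshev's inequality proves (ii).

For part (iii), a sample correlation that is undefined is set to zero. We may assume $m\ge3$, since otherwise the bound is trivial. By Taylor's formula, and by $|(\hat\Theta_T)_{il}|\le1$ when the entries of $\Delta$ are not small,
\[
(\hat\Theta_T)_{il}-\Theta_{il}=\Delta_{il}-\tfrac12\Theta_{il}(\Delta_{ii}+\Delta_{ll})+O(\Delta_{il}^2+\Delta_{ii}^2+\Delta_{ll}^2).
\]
Hence $\bar r_f-\rho_f=L_f+R_f$, where $L_f:=(n_j/n)\tr(F_f^{(j)}\Delta)$, and $\E R_f^2\le C/T^2$ by \eqref{mom}.

Fix $(p,q)$ and let $j$ vary. The matrices $F_f^{(j)}$ have a common orthonormal product basis of eigenvectors $o_i$, with eigenvalues $\gamma_f(i)$. Thus $L_f=(n_j/n)\sum_i\gamma_f(i)\,o_i\tp\Delta o_i$. For uniformly random $i$, the $\gamma_f(i)$ are independent, bounded by one, and have means $-\rho_f/n_j$. Their second moment matrix has norm at most $1+\|\rho\|^2\le C$. Consequently
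\[
\sum_j\E L_{(j,p,q)}^2\le\frac Cn\sum_i\E(o_i\tp\Delta o_i)^2\le\frac CT .
\]
There are at most $d^2$ pairs $(p,q)$, so $\E\|\bar r-\rho\|^2\le C(1/T+s/T^2)$. By the bounds on $\phi'$ in Lemma \ref{lem:pilot}, $|\tilde\rho_f-\rho_f|\le3|\bar r_f-\rho_f|+C|\rho_f|/T$. This gives the upper bound.

For the lower bound, let $\Theta^\pm$ have $\rho_{(1,1,2)}=\pm1/2$ and all other parameters zero. Draw the $y_t$ independently from $(\frac12+\epsilon)N(0,\Theta^+)+(\frac12-\epsilon)N(0,\Theta^-)$. Assumptions \ref{as:model} and \ref{as:gen} hold with absolute constants, and $\rho_{(1,1,2)}=\epsilon$. The data carry no more information about $\epsilon$ than the $T$ Bernoulli mixture labels, from which $\epsilon$ cannot be estimated uniformly at a rate faster than $T^{-1/2}$.\qed

\subsection{Auxiliary Results}\label{app:aux}

\begin{thm}[Brascamp and Lieb \cite{BL}]\label{aux:bl}
Let $x$ have a density on an open convex subset of a Euclidean space that is proportional to $e^{-\|x\|^2/2}$ times a log-concave function. Then $\var g(x)\le\E\|\nabla g(x)\|^2$ for every smooth, square integrable $g$.
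\end{thm}

\begin{thm}[Spherical Crofton formula; see Howard \cite{Ho}]\label{aux:cr}
Let $\mathcal C$ be a smooth $N$-dimensional submanifold of $\R^{2N}\setminus\{0\}$ that is invariant under multiplication by non-zero reals. Let $\mathcal H$ be a uniformly distributed linear subspace of dimension $N+1$. Then $\mathcal H$ is almost surely transversal to $\mathcal C$, and the expected number of lines of $\mathcal C$ through the origin that lie in $\mathcal H$ is $\mathrm{vol}(\mathcal C\cap\mathbb S^{2N-1})/\mathrm{vol}(\mathbb S^{N-1})$. Both volumes are $(N-1)$-dimensional.
\end{thm}

\begin{thm}[Multihomogeneous B\'ezout bound; see Morgan and Sommese \cite{MS}]\label{aux:bez}
Consider $N+n$ bihomogeneous polynomial equations of bidegrees $(a_i,b_i)$ on $\mathbb{CP}^N\times\mathbb{CP}^n$. The number of isolated solutions, and in particular of nonsingular ones, is at most the coefficient of $x^Ny^n$ in $\prod_i(a_ix+b_iy)$.
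\end{thm}

\begin{thebibliography}{99}
\bibitem{BS} Berger, C. A. and Shaw, B. I. (1973). Selfcommutators of multicyclic hyponormal operators are always trace class. \emph{Bull. Amer. Math. Soc.} 79, 1193--1199.
\bibitem{BL} Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 366--389.
\bibitem{Da} Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13, 691--696.
\bibitem{De} Demmel, J. W. (1988). The probability that a numerical analysis problem is difficult. \emph{Math. Comp.} 50, 449--480.
\bibitem{Ek} Ekvall, K. O. Likelihood-based inference with separable correlation matrices. arXiv:1805.00318.
\bibitem{FORW} Franks, C., Oliveira, R., Ramachandran, A. and Walter, M. (2026). Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. arXiv:2110.07583.
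\bibitem{HLT} Hafner, C. M., Linton, O. B. and Tang, H. (2020). Estimation of a multiplicative correlation structure in the large dimensional case. \emph{J. Econometrics} 217, 431--470. arXiv:1605.04838.
\bibitem{HC} He, H. and Cheng, G. (2026). Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488.
\bibitem{HNW} Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. \emph{Bernoulli} 20, 604--622.
\bibitem{Ho} Howard, R. (1993). The kinematic formula in Riemannian homogeneous spaces. \emph{Mem. Amer. Math. Soc.} 106, no. 509.
\bibitem{LT} Linton, O. B. and Tang, H. (2022). Estimation of the Kronecker covariance model by quadratic form. \emph{Econometric Theory} 38. arXiv:1906.08908.
\bibitem{Lo} Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. \emph{J. Roy. Statist. Soc. B} 44, 226--233.
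\bibitem{MH} McCormack, A. and Hoff, P. (2023). Information geometry and asymptotics for Kronecker covariances. arXiv:2308.02260.
\bibitem{Mo} Moreira, M. J. (2009). A maximum likelihood method for the incidental parameter problem. \emph{Ann. Statist.} 37, 3660--3696.
\bibitem{MS} Morgan, A. and Sommese, A. (1987). A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. \emph{Appl. Math. Comput.} 24, 101--113.
\bibitem{NS} Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\end{thebibliography}

\end{document}
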